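\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\let\ge\geqslant
\let\le\leqslant
\newtheorem*{lemma0}{Lemma 0}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\title{Powers of sets in free groups and leaves of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Safin's theorem, in the explicit form
$|A^n|\ge(|A|/5)^{[\frac{n+1}{2}]}$, where $A$ is a finite subset of a free
group generating a noncyclic subgroup. The analysis of cancellations and of
periodic words is replaced by counting the leaves of a finite tree.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

For subsets $A$ and $B$ of a group with identity $e$, we write
$AB=\{ab: a\in A,\ b\in B\}$ and $A^n=A\cdots A$ ($n$ factors).
The symbols $|A|$, $\|g\|$, and $[x]$ stand for the number of elements of $A$,
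the reduced length of an element $g$ of a free group, and the integer part of
a number $x$.

\smallskip

Let $A$ be a finite subset of a free group lying in no cyclic subgroup. A bound
$|A^3|\ge c|A|^{1+\delta}$ with absolute constants $c,\delta>0$ follows from
the work of Chang \cite{Chang} on ${\rm SL}_2(\mathbb C)$. Razborov
\cite{Razborov} reached the exponent $2$ up to a power of $\log|A|$. Safin
\cite{Safin} eliminated this loss and obtained
$|A^n|\ge c_n|A|^{[\frac{n+1}{2}]}$ for every $n$, with $c_n>0$ depending on
$n$ alone. Here we give a new proof of Safin's result, in the following form.

\begin{theorem}
If a finite subset $A$ of a free group lies in no cyclic subgroup, then
$$
|A^n|\ge\left(\frac{|A|}{5}\right)^{[\frac{n+1}{2}]}
\qquad\text{for every } n\ge1.
$$
\end{theorem}

The exponent is optimal, by Safin's example $A=\{x,y,y^2,\dots,y^k\}$ in the
free group on $x$ and $y$: there $|A^2|=4k$, whence
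$|A^n|\le(4|A|)^{[\frac{n+1}{2}]}$.

The argument of \cite{Safin} first finds, in a conjugate of $A$, two large
subsets that multiply without cancellation and are sorted by length. Then,
as in \cite{Razborov}, it studies coincidences $uvw=u'vw'$ by means of overlaps
of periodic words. The same two steps underlie the generalisations to free
products by Button \cite{Button} and to hyperbolic groups by Delzant and
Steenbock \cite{DS}. We treat free groups only, but need neither step. Instead,
we observe that a product $UVW$ is large as soon as a certain translate of $V$
does not lie on a segment of the Cayley tree (Lemma 3). The reason is that a
finite tree has more leaves than branch vertices. If this observation cannot be
applied, then a fifth of $A$ lies in a coset of a cyclic subgroup, and distinct
products can be written down explicitly.

Several ingredients are borrowed. Comparing leaves with branch vertices is the
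idea of the trifurcation argument of Burton and Keane \cite{BK} in percolation
theory. Lemma 1 is a weak form of the orderability of free groups, and we prove
it by the method of Burns and Hale \cite{BH}. The pigeonhole step in Lemma 2 is
a standard way of producing commuting elements. The explicit products in the
case of a cyclic coset are essentially those of \cite{Safin}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary lemmata}

Let $F$ be a free group with a fixed finite basis, and let $\Gamma$ be its
Cayley tree. The vertices of $\Gamma$ are the elements of $F$, the distance is
$d(g,h)=\|g^{-1}h\|$, and left multiplications are automorphisms of $\Gamma$.
We call a finite set of vertices \emph{collinear} if it lies on a geodesic
segment. Note that right multiplication may destroy collinearity.

A \emph{median} of a finite nonempty set $W\subset F$ is a vertex $m$ such that
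each component of $\Gamma\setminus\{m\}$ contains at most half of $W$. Any
vertex minimising $\sum_{w\in W}d(m,w)$ is a median, since a step into a
component containing more than half of $W$ would decrease this sum. A collinear
set has a median that belongs to it, namely a middle element along the segment.

The only facts that we quote are the Nielsen--Schreier theorem and two of its
textbook companions; see \cite[Chapter I]{LS}.

\begin{lemma0}
In a free group, every subgroup is free, the centraliser of every nonidentity
element is cyclic, and any two noncommuting elements form a basis of the
subgroup they generate.
\end{lemma0}

\begin{lemma}
Every finite set $S\subset F\setminus\{e\}$ has a subset $P$ such that
$|P|\ge\frac12|S|$ and $e\notin P^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the empty set being trivial. If
$S\ne\varnothing$, then $\langle S\rangle$ is a nontrivial free group, so there
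is a nonzero homomorphism $\varphi\colon\langle S\rangle\to\mathbb Z$. Split
$S$ into $S_+$, $S_0$, $S_-$ according to the sign of $\varphi$. Changing
$\varphi$ to $-\varphi$ if necessary, we have $|S_+|\ge|S_-|$. Since
$S_0\ne S$, induction gives a suitable subset $P_0$ of $S_0$. Then
$P=S_+\cup P_0$ contains at least half of $S$. A nonempty product of elements
of $P$ differs from $e$, because either $\varphi$ is positive on it or all its
factors lie in $P_0$.
\end{proof}

\begin{lemma}
Let $P\subset F$ be finite and nonempty, and let $Pm$ be collinear for
infinitely many $m\in F$. Then there are a set $B\subseteq P$ with
$|B|\ge\frac12|P|$, an element $g\in B$, and an element $z\ne e$ commuting with
all elements of $g^{-1}B$.
\end{lemma}

\begin{proof}
For each such $m$, take a segment containing $Pm$ and cut it in two at its
vertex nearest to $e$. One of the parts contains $Bm$ for some $B\subseteq P$
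with $|B|\ge\frac12|P|$. Choose $g\in B$. The distance between two vertices of
the same part is the difference of their lengths, so
$$
\|m^{-1}g^{-1}am\|=d(gm,am)=\bigl|\,\|am\|-\|gm\|\,\bigr|\le\|a\|+\|g\|
\qquad\text{for all } a\in B.
$$
Balls in $F$ are finite. Hence, as $m$ varies, there are only finitely many
possibilities for the set $B$, the element $g$, and the map
$a\mapsto m^{-1}g^{-1}am$ on $B$. Take $m\ne m'$ for which all three coincide.
Then $z=m'm^{-1}$ commutes with $g^{-1}a$ for every $a\in B$.
\end{proof}

\begin{lemma}
Let $U,V,W\subset F$ be finite and nonempty, and let $m$ be a median of~$W$.
If $Vm$ is not collinear, then $|UVW|\ge\frac12|U|\cdot|W|$.
\end{lemma}

We postpone the proof of Lemma 3 to Section 4 and first show how the lemmata
fit together.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorem}

Discarding the basis letters that do not occur in $A$, we place $A$ in a free
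group $F$ of finite rank. As $|A^{2k+2}|\ge|A^{2k+1}|$, we may take $n=2k+1$.
We may also assume that $|A|\ge5$, for otherwise the claimed bound is less
than $1$. Lemma 1 applied to $A\setminus\{e\}$ gives a set $P\subseteq A$ with
$$
|P|\ge\tfrac12(|A|-1)\ge\tfrac25|A|
\qquad\text{and}\qquad e\notin P^j\quad\text{for all } j\ge1.
$$
Put $m_0=e$, and let $m_{i+1}$ be a median of $Pm_i$, chosen inside $Pm_i$
whenever this set is collinear.

\smallskip
\noindent
{\bf Case 1.} {\it The set $Pm_i$ is not collinear for some $i\ge1$.}
For each $j\ge1$, Lemma 3 with $U=A^j$, $V=P$, $W=Pm_{i-1}$, and $m=m_i$ gives
$$
|A^{j+2}|\ge|A^jPP|=|A^j\cdot P\cdot Pm_{i-1}|\ge\tfrac12|A^j|\cdot|P|
\ge\tfrac15|A|\cdot|A^j|.
$$
Using this for $j=1,3,\dots,2k-1$, we get $|A^{2k+1}|\ge(|A|/5)^{k+1}$.

\smallskip
\noindent
{\bf Case 2.} {\it The set $Pm_i$ is collinear for every $i\ge1$.}
Then $m_{i+j}\in P^jm_i$ for all $i,j\ge1$, so the elements $m_1,m_2,\dots$ are
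pairwise distinct. Let $B$, $g$, and $z$ be given by Lemma 2, and let
$Z=\langle t\rangle$ be the centraliser of $z$. Thus $g\in B\subseteq A\cap gZ$
and $|B|\ge|A|/5$.

There is $b\in A$ such that $h=bg\notin Z$. Indeed, if $g\in Z$, take any
$b\in A\setminus Z$; it exists because $Z$ is cyclic. If $g\notin Z$, take
$b=g$; here $g,z$ is a basis of a free subgroup, so $g^2$ does not commute with
$z$.

The element $h$ does not commute with $z$, and hence does not commute with $t$.
So $h,t$ is a basis of a free subgroup, and the product
$$
(gt^{s_0})\,b\,(gt^{s_1})\,b\cdots b\,(gt^{s_k})
=g\cdot t^{s_0}ht^{s_1}h\cdots ht^{s_k}
$$
determines the integers $s_0,\dots,s_k$. Letting each factor $gt^{s_i}$ run
over $B$, we get $|A^{2k+1}|\ge|B|^{k+1}\ge(|A|/5)^{k+1}$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma 3}

Since $Vm$ is not collinear, the smallest subtree of $\Gamma$ containing $Vm$
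has a vertex $c$ of degree at least $3$. Let $T$ be the smallest subtree
containing $UVm$. It contains the left translate of the previous subtree by
each $u\in U$, so the $|U|$ distinct vertices $uc$ have degree at least $3$ in
$T$. In a finite tree, $\sum_v(\deg v-2)=-2$. Therefore $T$ has at least
$|U|+2$ leaves.

Let $\ell$ be a leaf of $T$. By the minimality of $T$, we can write $\ell=gm$
with $g\in UV$, and then $\ell$ is a median of $gW$. All other vertices of $T$
lie in one component of $\Gamma\setminus\{\ell\}$. Let $W_\ell$ consist of the
elements of $gW$ outside this component. Then $W_\ell\subseteq UVW$, and
$|W_\ell|\ge\frac12|W|$ by the definition of a median. For every element of
$W_\ell$, the unique nearest vertex of $T$ is $\ell$. Hence the sets $W_\ell$
for different leaves are disjoint, and
$|UVW|\ge\sum_\ell|W_\ell|\ge\frac12|U|\cdot|W|$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
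\end{document}
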